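\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\STA}{\mathrm{STA}}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Optimal q.e.\ for the reals with the powers of two]{Optimal
  quantifier elimination for the reals\\ with a predicate for the
  powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Avigad and Yin gave a primitive recursive quantifier-elimination
  procedure for the real field with a predicate for the integer powers
  of two, and asked whether a single block of quantifiers can be
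  eliminated in elementary time. We show that one block can be
  eliminated in exponential time, and that all the quantifiers of a
  formula of length $n$ can be eliminated in time
  $2^{2^{2^{O(n^2)}}}$. The latter bound is optimal, including the
  exponent $n^2$. We also determine the complexity of the decision
  problem, for the whole theory and for each fixed number of quantifier
  blocks. In particular, the theory is polynomial-time equivalent to
  Presburger arithmetic, and its existential fragment is
  $\exists\R$-complete.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=2^\Z$ be the group of integer powers of two, and let $T$ be the
theory of the ordered field of real numbers with a predicate $A$ for
$G$. Van den Dries \cite{vdD} axiomatized $T$, and proved by
model-theoretic means that it eliminates quantifiers once one adds a
rounding function and predicates for the divisibility of exponents.
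Since $(G,\times,<)$ is a copy of $(\Z,+,<)$, a decision procedure for
$T$ handles Presburger arithmetic and the theory of real closed fields
at once. It is natural to ask what this combination costs.

Write $2_0^x=x$ and $2_{k+1}^x=2^{2_k^x}$. Avigad and Yin \cite{AY}
gave an explicit procedure that removes a block of existential
quantifiers from a formula of length $n$ in time $2^0_{O(n)}$. For
arbitrary formulas, their bound is an $O(n)$-fold iterate of the tower
function. They asked whether an elementary bound is possible for one
block, or even for one quantifier. The closest later work is that of
Gallego-Hern\'andez and Mansutti \cite{GM}, who treat existential
\emph{sentences}. They decide these in NEXPTIME, and in EXPSPACE when
$2$ is replaced by an algebraic number. For Presburger arithmetic with
a predicate for the powers of two, where there is no multiplication,
Benedikt, Chistikov, and Mansutti \cite{BCM} obtained a triply
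exponential decision procedure. We know of no earlier elementary bound
for $T$ that allows free variables or alternating quantifiers.

Here we answer the question of Avigad and Yin, and give upper and lower
bounds for every number of blocks:
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l}
quantifier blocks & elimination time & true sentences are complete for\\
\hline
one & $2^{n^{\Theta(1)}}$ & $\exists\R$\\
a fixed number $a\geq2$ & $2_2^{n^{\Theta(1)}}$ & $\Sigma_{a-1}^{\EXP}$\\
any number & $2_3^{\Theta(n^2)}$ & $\STA(*,2_2^{O(n^2)},O(n))$
\end{tabular}
\end{center}
In the first two rows the sentences begin with an existential block.
The class $\exists\R$ consists of the problems reducible in polynomial
time to the existential theory of the real field. It is contained in
PSPACE \cite{Canny}, and, according to the recent preprints
\cite{Meiburg,OpenAI}, in the counting hierarchy. The class
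$\Sigma_j^{\EXP}$ is alternating time $2^{n^{O(1)}}$ with $j$ phases,
the first existential; thus $\Sigma_1^{\EXP}$ is NEXPTIME. Finally,
$\STA(*,t,s)$ is alternating time $t$ with $s$ alternations. For
Presburger arithmetic, the bounds corresponding to the last row have
$n$ in place of $n^2$ \cite{Berman,W90,W97}. The square appears because
a formula of length $O(n)$ can read $2^n$ exponents off a single real
number.

The non-elementary growth in \cite{AY} comes from eliminating powers of
two one at a time. We postpone their elimination to the end. In
Section~\ref{first:section}, each block of real quantifiers is traded
for a block of quantifiers over $G$. In
Section~\ref{reasoning:section}, the sign of a polynomial at powers of
two is expressed by linear conditions on the exponents. What remains is
a formula of Presburger arithmetic, whose quantifiers are eliminated in
Section~\ref{second:section}. In Section~\ref{complexity:section} we
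add up the costs and consider bases other than two. The lower bounds
are proved in Section~\ref{lower:section}.

\section{The first step}
\label{first:section}

We use the language of \cite{AY}. It consists of $0,1,+,-,\times,<$, a
function symbol $\lambda$, and predicates $D_m$ for $m\geq1$. The value
$\lambda(x)$ is the largest element of $G$ not exceeding $x$ if $x>0$,
and is $0$ otherwise. The predicate $D_m$ holds of $2^i$ when $m$
divides $i$, and of nothing else; $A$ is $D_1$. The connectives are
$\lnot,\land,\lor$. Since the axioms for $T$ are complete, we argue in
$\R$ throughout. The \emph{length} of a formula is its number of
symbols, where a variable counts as one symbol and, as in \cite{AY},
$D_m$ counts as $m$. Letters such as $x,u,e$ may denote tuples, and
logarithms are to base two.

Our main results are the following.

\begin{theorem}
\label{qe:thm}
Quantifiers can be eliminated in $T$ from formulas of length $n$
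\begin{enumerate}
\item in time $2_3^{O(n^2)}$ in general;
\item in time $2_2^{n^{O(1)}}$ for prenex formulas with a fixed number
  $a\geq2$ of blocks;
\item in time $2^{n^{O(1)}}$ for prenex formulas with one block.
\end{enumerate}
In these three cases there are formulas of length $O(n)$ all of whose
quantifier-free equivalents have length at least $2_3^{\Omega(n^2)}$,
$2_2^{\Omega(n)}$, and $2^{\Omega(n)}$, respectively.
\end{theorem}

\begin{theorem}
\label{decision:thm}
\begin{enumerate}
\item $T$ is complete for $\STA(*,2_2^{O(n^2)},O(n))$, under
  polynomial-time reductions that increase length at most linearly.
\item For fixed $a\geq2$, the set of true $\Sigma_a$ sentences is
  $\Sigma_{a-1}^{\EXP}$-complete.
\item The set of true existential sentences is $\exists\R$-complete.
\end{enumerate}
\end{theorem}

A \emph{ring formula} is one without $\lambda$ or the $D_m$. It is
\emph{expanded} if it is quantifier-free and each atom has the form
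$p>0$, with $p$ written as a sum of monomials with integer
coefficients. We use the following standard bounds; see \cite{Renegar}
and \cite[Chapters 13 and 14]{BPR}.

\begin{fact}
\label{rcf:fact}
Let $B,W\geq2$. For a fixed number of blocks, a prenex ring formula of
length at most $B$, with at most $W$ free and bound variables, can be
converted to an equivalent expanded formula in time $B^{W^{O(1)}}$.
Within the same bound, one can list all the realizable sign conditions
on a set of integer polynomials of total length at most $B$ in $W$
variables.
\end{fact}

We write $Qu\in G$ for a block of quantifiers relativized to $G$. The
rest of this section proves the following.

\begin{proposition}
\label{first:prop}
Let $\ph(y)$ be a prenex formula of length $n$, with blocks of types
$Q_1,\dots,Q_a$ and sizes $k_1,\dots,k_a$, and put
$V=n\prod_i(k_i+2)$. In time $2^{V^{O(a)}}$ one can compute an
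equivalent formula
\[
Q_1u_1\in G\ \cdots\ Q_au_a\in G\ \ \psi(u_1,\dots,u_a,y),
\]
with $\psi$ expanded and with $V^{O(1)}$ quantified variables.
\end{proposition}

For a \emph{finite} predicate, results of this kind are known from the
theory of constraint databases. See Benedikt and Libkin \cite{BL}, and,
for whole blocks, Basu \cite{Basu}. We follow their plan of replacing a
real witness by a sample point that depends on few elements of the
predicate. The new difficulty is that the sample point must respect
infinitely many sign conditions. Lemma~\ref{isolation:lemma} overcomes
this.

We begin by removing $\lambda$ and the $D_m$.

\begin{lemma}
\label{flat:lemma}
From a quantifier-free $\ph(x)$ of length $n$, one can compute in
polynomial time expanded formulas $\psi,\psi'$ of length $O(n)$ such
that $\ph$ is equivalent both to $\exists\xi\,\exists u\in G\ \psi$ and
to $\forall\xi\,\forall u\in G\ \psi'$.
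\end{lemma}

\begin{proof}
Introduce a real variable $\xi_t$ for each subterm $t$, with the
evident defining equation if $t$ does not begin with $\lambda$. For
each subterm $\lambda(t)$, take a new variable $u$ and the condition
\[
(\xi_t\leq0\land\xi_{\lambda(t)}=0)\lor
(u\leq\xi_t<2u\land\xi_{\lambda(t)}=u).
\]
For each atom $D_m(t)$, take a new variable $u$ and the condition
$\xi_t\leq0\lor u^m\leq\xi_t<(2u)^m$, and replace the atom by
$\xi_t=u^m$. In the other atoms, replace each side $t$ by $\xi_t$. Let
$\delta$ be the conjunction of the conditions and $\ph'$ the resulting
formula. For every $x$, $\delta$ has a solution with the $u$'s in $G$,
and at every such solution $\ph'$ agrees with $\ph$. Take
$\delta\land\ph'$ and $\lnot\delta\lor\ph'$.
\end{proof}

Let $p(u,x)=\sum_{\alpha\in S}c_\alpha(x)u^\alpha$, where
$S\subseteq\N^N$ is finite. For $C\subseteq S$, put
$p_C=\sum_{\alpha\in C}c_\alpha(x)u^\alpha$. Call $p_C$ a \emph{slice}
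of $p$ if $C$ is nonempty and is the intersection of $S$ with an affine
subspace of $\R^N$. That subspace can be taken to be spanned by at most
$N+1$ points of $S$, so there are at most $|S|^{N+1}$ slices. Write
$r\approx r'$ if $r=\tau r'$ for some $\tau\in[1/2,2]$. For
$e\in\Z^N$, write $2^e$ for $(2^{e_1},\dots,2^{e_N})$.

\begin{lemma}
\label{isolation:lemma}
For every real polynomial $p(u,x)$ and every point $x^\circ$, there is
a finite set $\Gamma$ of pairs $(q,v)$, with $q$ a slice of $p$ and
$v\in G^N$, that has the following property. If
$q(v,x)\approx q(v,x^\circ)$ for all $(q,v)\in\Gamma$, then $p(u,x)$
and $p(u,x^\circ)$ have the same sign for all $u\in G^N$.
\end{lemma}

\begin{proof}
By induction on the dimension of an affine subspace $H\subseteq\R^N$,
we find a finite $\Gamma_H$ that works for all $u=2^e$ with
$e\in H\cap\Z^N$. We may assume that $H$ has an integer point $e^\circ$.
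Put $v=2^{e^\circ}$. Call $\alpha,\alpha'\in S$ equivalent if
$(\alpha-\alpha')\cdot e$ is constant on $H$, and choose $\alpha_C$ in
each class $C$. Each $p_C$ is a slice, and for $e\in H\cap\Z^N$,
\begin{equation}
\label{slice:eq}
p(2^e,x)=\sum_C p_C(v,x)\,2^{\alpha_C\cdot(e-e^\circ)}.
\end{equation}
Put every $(p_C,v)$ into $\Gamma_H$, and suppose that
$p_C(v,x)\approx p_C(v,x^\circ)$ for all $C$. If all the summands of
(\ref{slice:eq}) vanish at $x^\circ$, they vanish at $x$. If, at
$x^\circ$, one summand is more than $4|S|$ times as large in absolute
value as each of the others, then it determines the sign of the sum at
both points, and the signs agree.

Otherwise, two summands $C\neq C'$ are nonzero at $x^\circ$ and within
a factor $4|S|$ of each other in absolute value. This confines the
integer $(\alpha_C-\alpha_{C'})\cdot e$ to a finite set that does not
depend on $e$ or $x$. As this linear form is not constant on $H$, all
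the remaining $e$ lie in finitely many proper affine subspaces $H'$ of
$H$. Add the sets $\Gamma_{H'}$ to $\Gamma_H$.
\end{proof}

We will need no bound on the size of $\Gamma$, because a sample point
in $\R^k$ can be made to depend on only $k$ constraints. The argument
is a version of the usual perturbation to general position
\cite[Chapter 13]{BPR}.

A \emph{local minimum} of $X\subseteq\R^k$ is a point of $X$ that is
lexicographically least among the points of $X$ in some neighborhood of
it. For a $k$-tuple $f$ of real polynomials in $k$ variables, put
\begin{align*}
X_\varepsilon(f)&=\{x: f_i(x)+\varepsilon\geq0\text{ for }i=1,\dots,k\},\\
Z(f)&=\{(x,\varepsilon):\varepsilon>0\text{ and $x$ is a local minimum of }X_\varepsilon(f)\},\\
Y(f)&=\{x:(x,0)\text{ is in the closure of }Z(f)\}.
\end{align*}

\begin{lemma}
\label{sample:lemma}
The set $Y(f)$ is always finite. Let $g_1,\dots,g_m$ be real
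polynomials in $k$ variables, with $g_1=w-\sum_ix_i^2$ for some real
$w$, and suppose that $K=\{x:g_i(x)\geq0\text{ for all }i\}$ is
nonempty. Then $K$ meets $Y(w_1g_{i_1},\dots,w_kg_{i_k})$ for some
indices $i_1,\dots,i_k$ and some $w_1,\dots,w_k\in G$.
\end{lemma}

\begin{proof}
The local minima of a semialgebraic set form a semialgebraic set. If it
were infinite, it would contain a nonconstant continuous arc on which
each coordinate is constant or strictly monotone. An interior point of
that arc is a limit of lexicographically smaller points of the arc,
which is impossible. So $Z(f)$ has finite fibers over $\varepsilon$,
and has dimension at most one. Its frontier is therefore finite, and it
contains $Y(f)\times\{0\}$.

Any $k+1$ polynomials in $k$ variables are algebraically dependent. So
for each set $J$ of $k+1$ indices there is a nonzero polynomial $h_J$
with $h_J((-g_i)_{i\in J})=0$. Since $G$ is infinite, we can choose
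$\omega\in G^m$ with $h_J((\omega_i)_{i\in J})\neq0$ for every $J$. Put
$f_i=g_i/\omega_i$. If the polynomials $f_i+\varepsilon$, $i\in J$,
have a common zero, then $h_J((\varepsilon\omega_i)_{i\in J})=0$, and
this happens for only finitely many $\varepsilon$. Hence, for all small
$\varepsilon>0$, at most $k$ of the $f_i+\varepsilon$ vanish at any one
point.

The set $K_\varepsilon=\{x:f_i(x)+\varepsilon\geq0\text{ for all }i\}$
is compact and contains $K$. Let $x_\varepsilon$ be its
lexicographically least point. For small $\varepsilon$, choose a
$k$-tuple $f$ of the $f_i$, with repetitions allowed, that includes all
those with $f_i(x_\varepsilon)+\varepsilon=0$. Near $x_\varepsilon$ the
sets $K_\varepsilon$ and $X_\varepsilon(f)$ coincide, so
$(x_\varepsilon,\varepsilon)\in Z(f)$. The points $x_\varepsilon$ stay
bounded as $\varepsilon\to0$. So along some sequence $\varepsilon\to0$,
the tuple $f$ is constant and $x_\varepsilon$ converges. The limit lies
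in $K\cap Y(f)$.
\end{proof}

\begin{lemma}
\label{collapse:lemma}
Let $\psi(u,x,y)$ be expanded, of length at most $B$, with $W\leq B$
variables, of which $N\geq1$ are in $u$ and $k\geq1$ are in $x$. In
time $B^{W^{O(1)}}$ one can compute an expanded $\psi'(v,u,y)$, with
$k(N+2)+1$ variables in $v$, such that for every prefix $\mathbf Qu$ of
quantifiers over $G$,
\[
\exists x\ \mathbf Qu\ \psi\quad\text{is equivalent to}\quad
\exists v\in G\ \mathbf Qu\ \psi'.
\]
\end{lemma}

\begin{proof}
A \emph{test polynomial} is one of the form
\[
w'\bigl(\pm q(u',x,y)+\eta w\bigr),\qquad \eta\in\{-1,0,1\},
\]
where $u',w,w'$ are $N+2$ new variables, and $q$ is either
$\sum_ix_i^2$ or a slice, with respect to $u$, of a polynomial in
$\psi$. There are $B^{O(N)}$ of these. In a $k$-tuple $f$ of test
polynomials, give each component its own copy of the new variables, and
call these $k(N+2)$ variables $\bar v$.

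Regard $f$ as a tuple of polynomials in $x$, with parameters
$\bar v,y$. The projection of $Y(f)$ to the $i$th axis is defined by a
ring formula with four blocks and $O(k)$ quantified variables. Use
Fact~\ref{rcf:fact} to find an equivalent expanded formula in
$x_i,\bar v,y$. Let $P_f$ consist of the polynomials in these $k$
formulas, together with all their derivatives with respect to the
corresponding $x_i$. Let $\chi_1,\dots,\chi_s$ be formulas in
$\bar v,x,y$ expressing the realizable sign conditions on the sets
$P_f$, for all $f$. All of this takes time $B^{W^{O(1)}}$.

We claim that for all $y$ and $x^\circ$ there are $j$ and values of
$\bar v$ in $G$ such that $\chi_j(\bar v,x,y)$ has exactly one solution
$x^*$, and
\begin{equation}
\label{same:eq}
\psi(u,x^*,y)\leftrightarrow\psi(u,x^\circ,y)
\quad\text{for all }u\in G^N.
\end{equation}
Fix $y$, and apply Lemma~\ref{isolation:lemma} to each polynomial of
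$\psi$. For each pair $(q,u')$ obtained, impose two weak inequalities
on $x$. If $q(u',x^\circ,y)=0$, these are $\pm q(u',x,y)\geq0$.
Otherwise they are $w\leq\sigma q(u',x,y)\leq2w$, where $\sigma$ is the
sign of $q(u',x^\circ,y)$ and $w=\lambda(|q(u',x^\circ,y)|)$. Add a
bound from $G$ on $\sum_ix_i^2$ that is satisfied by $x^\circ$. The
resulting set $K$ contains $x^\circ$, and each of its points $x^*$
satisfies (\ref{same:eq}). By Lemma~\ref{sample:lemma}, there is an
$x^*\in K\cap Y(f)$, for some tuple $f$ of test polynomials and some
values of $\bar v$ in $G$.

The $i$th projection of $Y(f)$ is finite. So $x_i^*$ is a root of a
polynomial in its defining formula that does not vanish identically at
these $\bar v,y$; otherwise the formula would hold on an interval. By
Thom's lemma, a root of a nonzero univariate polynomial is determined
by the signs of the derivatives there. Thus the sign condition that
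$P_f$ takes at $(\bar v,x^*,y)$ proves the claim.

Now let $v=(v_0,\bar v)$, and let $\psi'$ be an expanded equivalent of
\[
\bigvee_{j\leq s}\bigl(v_0=2^j\land\exists x\,\chi_j\land
\forall x\,(\chi_j\to\psi)\bigr),
\]
obtained by applying Fact~\ref{rcf:fact} to each quantified subformula.
If $x^\circ$ satisfies $\mathbf Qu\,\psi$, the claim gives a value of
$v$ for which $\psi'(v,u,y)$ agrees with $\psi(u,x^\circ,y)$ on $G^N$.
Conversely, suppose that $v$ satisfies $\mathbf Qu\,\psi'$. Then
$v_0=2^j$ for some $j\leq s$, and $\chi_j(\bar v,x,y)$ has a solution
$x$. For this $x$ and every $u$, $\psi'(v,u,y)$ implies $\psi(u,x,y)$.
Hence $\mathbf Qu\,\psi(u,x,y)$ holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{first:prop}]
Apply Lemma~\ref{flat:lemma} to the matrix of $\ph$, using the version
that matches $Q_a$. This enlarges the last block by $O(n)$ real
variables, and follows it by $O(n)$ quantifiers over $G$ of the same
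type. Then apply Lemma~\ref{collapse:lemma}, or its dual, to the real
blocks from the inside out. A block of size $k$ changes $N+2$ to
$(k+1)(N+2)+1\leq(k+2)(N+2)$. So there are never more than $V^{O(1)}$
variables. Each of the $a$ steps raises the length to the power
$V^{O(1)}$, and the bound follows.
\end{proof}

\section{Reasoning about powers of two}
\label{reasoning:section}

We now pass from powers of two to their exponents. A \emph{Presburger
formula} is built from atoms $\ell\geq0$ and $m\mid\ell$, where $\ell$
is an affine form with integer coefficients and the variables range
over $\Z$. All numbers in Presburger formulas are written in unary. A
term of $T$ is \emph{$G$-valued} if all its values lie in $G$. Its
\emph{depth} is the greatest nesting of $\lambda$'s in it.

\begin{proposition}
\label{linear:prop}
Let $\psi(u,y)$ be expanded, of length at most $B$, with $N\geq1$
variables in $u$. In time $2^{(N\log B)^{O(1)}}$ one can compute
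$G$-valued terms $t_1(y),\dots,t_m(y)$ of depth $O(N\log B)$, and a
quantifier-free Presburger formula $\pi(e,z)$ without divisibility
atoms, such that for all $e\in\Z^N$ and all real $y$,
\[
\psi(2^e,y)\leftrightarrow\pi(e,\log t_1(y),\dots,\log t_m(y)).
\]
\end{proposition}

The starting point, as in \cite[Section 3]{AY}, is that either one
monomial dominates a polynomial or two monomials are of comparable
size. In the second case we learn the value of a linear form in $e$. We
treat all the variables together, and keep track of the lattice of
forms whose values are known. Ascending chains of such lattices are
short.

\begin{lemma}
\label{chain:lemma}
Suppose that $\gamma_1,\dots,\gamma_h\in\Z^N$ have Euclidean length at
most $2B$, and that no $\gamma_i$ lies in the group generated by its
predecessors. Then $h\leq N+N\log(2B)$.
\end{lemma}

\begin{proof}
Consider the covolume, in its real span, of the group generated by
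$\gamma_1,\dots,\gamma_i$. It starts at $1$. It is always at least $1$,
since its square is the Gram determinant of an integer basis. At most
$N$ steps raise the rank, and each of these multiplies the covolume by
at most $2B$. Every other step divides it by at least $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear:prop}]
For a term $r$, put
\[
\mu(r)=\lambda(r)+\lambda(-r)+\lambda\bigl(2\lambda(1-r^2)-1\bigr).
\]
The last summand is $0$ if $r\neq0$, and lies in $G$ if $r=0$. So
$\mu(r)$ is $G$-valued, and equals $\lambda(|r|)$ when $r\neq0$. Write
$\nu(r)=\log\mu(r)$. The terms $t_i$ will all have the form $\mu(r)$,
so we may use each $\nu(r)$ as an integer variable. We may also use
conditions on the sign of $r$, because $r>0$ holds exactly when
$\nu(2\lambda(r))>\nu(\lambda(r))$.

It suffices to treat one atom $p>0$, where
$p=\sum_{\alpha\in S}c_\alpha(y)u^\alpha$. Both $|S|$ and the degree of
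$p$ are at most $B$. A \emph{state} is a list of triples
$(\gamma_i,s_i,s_i')$, where $\gamma_i$ is a difference of two elements
of $S$, and $s_i,s_i'$ are $G$-valued terms in $y$. The state
\emph{holds} at $(e,y)$ if $2^{\gamma_i\cdot e}=s_i/s_i'$ for all $i$.
For each state $\sigma$, we recursively define a formula $\pi_\sigma$
that is equivalent to $p(2^e,y)>0$ wherever $\sigma$ holds. The empty
state then gives the formula we want.

Partition $S$ into classes $C$ modulo the group $L$ generated by the
$\gamma_i$, and choose $\alpha_C\in C$. For $\alpha\in C$, write
$\alpha-\alpha_C=\sum_in_{\alpha i}\gamma_i$ with integers
$n_{\alpha i}$. Let $E$ be the largest of all the $|n_{\alpha i}|$, and
define
\[
r_C=\sum_{\alpha\in C}c_\alpha(y)\prod_i
s_i^{E+n_{\alpha i}}(s_i')^{E-n_{\alpha i}},
\qquad m_C=\alpha_C\cdot e+\nu(r_C).
\]
Wherever $\sigma$ holds, we have
\begin{equation}
\label{grouped:eq}
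p(2^e,y)\prod_i(s_is_i')^E=\sum_Cr_C\,2^{\alpha_C\cdot e}.
\end{equation}
If $r_C\neq0$, the summand for $C$ has absolute value in
$[2^{m_C},2^{m_C+1})$. Let $K$ be the least integer with $2^K\geq B$.
For $C\neq C'$ and $0\leq j\leq K$, let $\sigma(C,C',j)$ be the
extension of $\sigma$ by the triple
\[
\bigl(\alpha_C-\alpha_{C'},\ 2^j\mu(r_{C'}),\ \mu(r_C)\bigr).
\]
This state holds exactly when $\sigma$ holds and $m_C=m_{C'}+j$. Let
$\pi_\sigma$ be
\begin{multline*}
\bigvee_C\Bigl(r_C>0\land\bigwedge_{C'\neq C}
(r_{C'}=0\lor m_C>m_{C'}+K)\Bigr)\\
\lor\ \bigvee_{C\neq C'}\ \bigvee_{j=0}^K
\bigl(m_C=m_{C'}+j\land\pi_{\sigma(C,C',j)}\bigr).
\end{multline*}
Since $\alpha_C-\alpha_{C'}\notin L$, Lemma~\ref{chain:lemma} shows
that the recursion from the empty state has depth $O(N\log B)$.

Suppose that $\sigma$ holds. A disjunct of the first kind makes one
positive summand of (\ref{grouped:eq}) outweigh all the others
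together, so it implies $p>0$. A disjunct of the second kind implies
$p>0$ by induction. Conversely, suppose that $p>0$, and choose $C$ with
$r_C\neq0$ and $m_C$ as large as possible. If $m_C>m_{C'}+K$ for every
other $C'$ with $r_{C'}\neq0$, then $r_C>0$, and a disjunct of the
first kind holds. Otherwise, by induction, one of the second kind
holds.

Each state has at most $B^2(K+1)$ extensions, so the recursion visits
$2^{(N\log B)^{O(1)}}$ states. Linear systems over $\Z$ can be solved
in time polynomial in their binary size \cite{KB}. So the classes and
the $n_{\alpha i}$ can be found in time $(N\log B)^{O(1)}$ for each
pair of elements of $S$, and in particular
$E\leq2^{(N\log B)^{O(1)}}$. Each level of the recursion therefore
multiplies the length of the terms by at most $2^{(N\log B)^{O(1)}}$,
and adds a constant to their depth. The stated bounds follow.
\end{proof}

\section{Eliminating the quantifiers over powers of two}
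\label{second:section}

The Presburger formulas that we have produced are long and have many
free variables, but they have few quantified variables. We need bounds
that take this into account.

\begin{proposition}
\label{presburger:prop}
Consider a prenex Presburger formula of length $B$, without
divisibility atoms, with $a$ blocks and at most $N$ quantified
variables, where $2\leq N\leq B$.
\begin{enumerate}
\item A quantifier-free equivalent can be computed in time
  $2_2^{N^{O(a)}\log B}$.
\item If $a=1$, it can be computed in time $B^{O(N^2)}$.
\item If the formula is a sentence, its truth value is unchanged when
  the variables of the $j$th block are restricted to $[-U^j,U^j]$ for
  each $j$. Here $\log U=B^{N^{ca}}$, with $c$ an absolute constant.
\end{enumerate}
\end{proposition}

Bounds of this kind are due to Weispfenning \cite{W90} and, for one
block, to Haase, Krishna, Madnani, Mishra, and Zetzsche \cite{HKMMZ}.
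We include a proof in order to have the exact form above. The next
lemma is a variant of the main geometric result of \cite{HKMMZ}, proved
by the proximity argument of Cook, Gerards, Schrijver, and Tardos
\cite{CGST}.

\begin{lemma}
\label{vertex:lemma}
Let $\theta(e,z)$ be a quantifier-free Presburger formula, with
$k\leq N$ variables in $e$, whose moduli all divide $m$. List its
inequalities as $\beta_i\cdot e\geq\ell_i(z)$, and add
$e_1\geq0,\dots,e_k\geq0$ to the list. Suppose that the entries of the
$\beta_i$ have absolute value at most $R$, where $R\geq N\geq2$. For
each $z$, if $\theta$ has a solution $e$, then it has one of the form
\[
e=F^{-1}(\ell(z)+w).
\]
Here $F$ is a nonsingular matrix made of $k$ of the rows $\beta_i$,
$\ell$ is the corresponding vector of forms $\ell_i$, and $w\in\Z^k$
satisfies $\|w\|_\infty\leq mR^{4N}$.
\end{lemma}

\begin{proof}
Let $e^*$ be a solution. For each $i$, take whichever of
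$\beta_i\cdot e\geq\ell_i(z)$ and $\beta_i\cdot e\leq\ell_i(z)-1$ holds
at $e^*$, and let $P$ be the polyhedron that these define. Every
integer point of $P$ congruent to $e^*$ modulo $m$ is a solution. Since
the $\beta_i$ span $\R^k$, $P$ has a vertex
$p=F^{-1}(\ell(z)-\delta)$, with $\delta\in\{0,1\}^k$.

Consider the cone of vectors $g$ such that, for all $i$,
$\beta_i\cdot g$ is zero or has the sign of $\beta_i\cdot(e^*-p)$. It
is pointed. By Cramer's rule, its extreme rays are generated by integer
vectors of maximum norm at most $k!R^k\leq R^{2N}$. By Carath\'eodory's
theorem, $e^*-p=\sum_{j\leq k}\tau_jg_j$ for some such vectors $g_j$
and some $\tau_j\geq0$. Put $e=e^*-\sum_jm\lfloor\tau_j/m\rfloor g_j$.
Both $e-p$ and $e^*-e$ lie in the cone, so each $\beta_i\cdot e$ lies
between $\beta_i\cdot p$ and $\beta_i\cdot e^*$. Hence $e\in P$, and
$e$ is a solution. Finally, $\|e-p\|_\infty\leq kmR^{2N}$, so the
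integer vector $w=Fe-\ell(z)=F(e-p)-\delta$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{presburger:prop}]
Eliminate the blocks from the inside out, using negation for the
universal ones. By Lemma~\ref{vertex:lemma}, $\exists e\,\theta$ is
equivalent to the disjunction, over all $F,\ell,w$, of the statement
that $F^{-1}(\ell(z)+w)$ is integral and satisfies $\theta$. After
multiplying the atoms and their moduli by $|\det F|$, this is a
quantifier-free Presburger formula.

We track three bounds for the current matrix. Let $L\geq N$ bound its
length, and let $m$ be a common multiple of its moduli. Let $R\geq N$
bound both the number of distinct homogeneous parts of its inequalities
and the absolute values of their coefficients. Initially $L=R=B$ and
$m=1$.

The homogeneous part of a new inequality is determined by those of the
$k$ inequalities chosen for $F$ and of the one into which we
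substitute. It does not depend on $w$ or on the constant terms. There
are $R^{O(N)}$ possible matrices $F$, each with $|\det F|\leq R^{2N}$,
and we may multiply $m$ by all these determinants. So the new bounds
satisfy
\[
R'\leq R^{O(N)},\qquad \log m'\leq\log m+R^{O(N)},\qquad
L'\leq(LmR^N)^{O(N)},
\]
and the last expression also bounds the time taken by the step. This
gives (2). By induction, after $j$ steps each of $R$, $\log m$, and
$\log L$ is at most $B^{N^{O(j)}}$, which gives (1).

The lemma also shows that, at each step, if there is a witness $e$,
then there is one with
$\|e\|_\infty\leq(LmR^N)^{O(1)}\max(1,\|z\|_\infty)$. For a suitable
$c$, this is at most $U\max(1,\|z\|_\infty)$. In a sentence, $z$
consists of the variables of the outer blocks, and (3) follows.
\end{proof}

\section{Complexity analysis}
\label{complexity:section}

Let $\ph(y)$, $n$, $a$, and $V$ be as in Proposition~\ref{first:prop}.
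Our procedure is as follows.
\begin{enumerate}
\item Use Proposition~\ref{first:prop} to restrict all quantifiers to
  $G$.
\item Apply Proposition~\ref{linear:prop} to the matrix. This gives
  $G$-valued terms $t_i(y)$ and a Presburger formula $\Pi(z)$, with the
  same pattern of blocks as $\ph$, such that $\ph(y)$ is equivalent to
  $\Pi(\log t_1(y),\dots,\log t_m(y))$.
\item Use Proposition~\ref{presburger:prop} to eliminate the
  quantifiers of $\Pi$.
\item Return to the language of $T$. With $z_0=1$ and $t_0=2$, replace
  $\sum_ic_iz_i\geq0$ by
  $\prod_{c_i>0}t_i^{c_i}\geq\prod_{c_i<0}t_i^{-c_i}$, and replace
  $d\mid\sum_ic_iz_i$ by $D_d(\prod_it_i^{c_i\bmod d})$.
\end{enumerate}
Steps 1 and 2 take time $2^{V^{O(a)}}$. The formula $\Pi$ has
$V^{O(1)}$ quantified variables, and the terms $t_i$ have depth
$V^{O(a)}$. Step 3 therefore takes time $2_2^{V^{O(a)}}$, or
$2^{V^{O(1)}}$ if $a=1$. Step 4 takes time polynomial in the size of
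its data, since the numbers are in unary.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{qe:thm}]
Passing to prenex form changes the length by at most a constant factor.
Since $k+2\leq3^k$ for $k\geq1$, we have $V\leq n3^n$, and so
$V^{O(a)}\leq2^{O(n^2)}$. When $a$ is fixed,
$V\leq n(n+2)^a=n^{O(1)}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{decision:thm}]
If $\ph$ is a sentence, the terms $t_i$ are closed. A closed term of
length $l$ denotes an integer of absolute value at most $2^l$. So in
time $2^{V^{O(a)}}$ we can compute the numbers $\log t_i$ and
substitute them in $\Pi$. Eliminate the last block of the resulting
sentence by Proposition~\ref{presburger:prop}(2). By
Proposition~\ref{presburger:prop}(3), the other $a-1$ blocks may be
restricted to integers with $2^{V^{O(a)}}$ bits. An alternating machine
can guess these in $a-1$ phases and evaluate the matrix, all in time
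$2^{V^{O(a)}}$. This proves the upper bounds in (1) and (2).

Now let $\ph$ be an existential sentence of length $n$. By
Lemma~\ref{flat:lemma}, it is equivalent to a sentence
\begin{equation}
\label{existential:eq}
\exists u\in G\ \exists x\ \psi(u,x),
\end{equation}
with $\psi$ a ring formula of length $O(n)$. We first bound the
exponents of a witness $u$. Eliminate $x$ by Fact~\ref{rcf:fact}, apply
Proposition~\ref{linear:prop}, and evaluate the closed terms. This
shows that the set of $e$ with $\exists x\,\psi(2^e,x)$ is defined by a
quantifier-free Presburger formula of length $2^{n^{O(1)}}$, with
$O(n)$ variables and no divisibility atoms. By
Lemma~\ref{vertex:lemma}, if this set is nonempty, it has an element
with $\|e\|_\infty<2^L$, where $L$ is a fixed polynomial in $n$.

The reduction uses only this bound. Introduce real variables with
$g_0=2$ and $g_{j+1}=g_j^2$ for $j<L$. In (\ref{existential:eq}),
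replace each condition $u_i\in G$ by
\[
\exists h_0,\dots,h_L\ \Bigl(\bigwedge_{j\leq L}(h_j=1\lor h_j=g_j)
\land u_ig_L=h_0\cdots h_L\Bigr).
\]
This says that $u_i=2^{e_i}$ for an integer $e_i$ with
$-2^L\leq e_i<2^L$. We obtain, in polynomial time, an existential ring
sentence with the same truth value as $\ph$.
\end{proof}

The upper bounds extend to other bases. Fix a real number $b>1$, add a
constant for it, and interpret $A$, $\lambda$, and the $D_m$ with
respect to $b^\Z$. Following \cite{GM}, say that $b$ has a \emph{root
barrier of exponent $\kappa$} if there is a constant $c$ such that
every integer polynomial $P$ of degree at most $d$ and height at most
$2^d$, with $d\geq1$, has $P(b)=0$ or $|P(b)|\geq2^{-cd^\kappa}$. By
Liouville's inequality, algebraic numbers have a root barrier of
exponent $1$. The number $\pi$ and Euler's number have root barriers of
some finite exponent; see \cite{GM}, where the existential fragments
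for these bases are decided in triply exponential time.

\begin{theorem}
For every fixed $b>1$, the upper bounds of Theorem~\ref{qe:thm} hold
for base $b$. If $b$ is algebraic, so do those of
Theorem~\ref{decision:thm}. If $b$ is computable in polynomial time and
has a root barrier of finite exponent, then the whole theory is
decidable in time $2_3^{O(n^2)}$, and sentences with a fixed number of
blocks are decidable in time $2_2^{n^{O(1)}}$.
\end{theorem}

\begin{proof}
Replace $2$ by $b$ wherever it denotes the base, including in the
definitions of $\approx$, $\mu$, and $\nu$. Replace $4|S|$ by $b^2|S|$
in Lemma~\ref{isolation:lemma}. In Section~\ref{reasoning:section},
take $K=c_0\lceil\log B\rceil$ for a fixed integer $c_0$ with
$b^{c_0}\geq2$. When using Fact~\ref{rcf:fact}, treat $b$ as one more
free variable. The proofs of the bounds for quantifier elimination are
otherwise unchanged.

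To decide sentences we must also evaluate closed terms. Take one of
length $l$, and work from the inside out, replacing each subterm that
begins with $\lambda$ by $0$ or a power of $b$. Each subterm becomes
$P(b)$, where $P$ is an integer Laurent polynomial of height at most
$2^l$. Suppose that the exponents arising at some depth are bounded in
absolute value by $d\geq l$. If $P(b)>0$, the root barrier gives
$\lambda(P(b))=b^i$ with $|i|=O(d^\kappa)$. It also lets us find the
sign of $P(b)$, and this $i$, by numerical approximation in time
$d^{O(1)}$. The exponents at the next depth are then $O(ld^\kappa)$.

For the terms $t_i$, both $\log l$ and the depth are $V^{O(a)}$. If
$\kappa=1$, the numbers $\log_bt_i$ are therefore bounded by
$2^{V^{O(a)}}$ in absolute value and computable in that time, and the
previous proof applies. In the reduction to $\exists\R$, define $b$ by
its minimal polynomial and an isolating interval. For general $\kappa$,
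these numbers are computable in time $2_2^{V^{O(a)}}$, and we
substitute them in the output of step 3.
\end{proof}

\section{Lower bounds}
\label{lower:section}

We return to base two. Representing $i\in\N$ by $2^i$ interprets
Presburger arithmetic in $T$ without adding quantifiers. For $a\geq2$,
Haase \cite{Haase} proved that the $\Sigma_a$ fragment of Presburger
arithmetic is $\Sigma_{a-1}^{\EXP}$-hard, also with numbers in unary.
This completes the proof of Theorem~\ref{decision:thm}(2). Hardness in
part (3) is immediate. The remaining lower bounds depend on defining
large numbers by short formulas.

The first lemma is a standard abbreviation device; see
\cite{FR79,CH}.

\begin{lemma}
\label{iteration:lemma}
Fix a definable relation $R_0$ on $\R$, and finitely many formulas
$\Theta(P;w)$ with an extra relation symbol $P$ of the same arity. If
each $R_{j+1}$ is defined by one of these formulas, with $P$ read as
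$R_j$, then $R_j$ has a definition of length $O(j)$ in a fixed finite
set of variables. The definition is computable in polynomial time from
the sequence of formulas used. The same holds for a fixed number of
relations defined simultaneously.
\end{lemma}

\begin{proof}
We construct $\Phi_j(w,c)$, saying that $c\in\{0,1\}$ is the truth
value of $R_j(w)$. Write $(c=1\land\Theta)\lor(c=0\land\lnot\Theta)$ in
the prenex form $\mathbf Qz\ \theta(P(z_1),\dots,P(z_m))$, where the
$z_i$ are tuples of bound variables distinct from $w$ and $c$. Let
$\Phi_{j+1}(w,c)$ be
\begin{multline*}
\mathbf Qz\ \exists c_1,\dots,c_m\ \Bigl(\theta(c_1=1,\dots,c_m=1)\\
\land\ \forall w,c\ \bigl(\textstyle\bigvee_i(w=z_i\land c=c_i)
\to\Phi_j(w,c)\bigr)\Bigr).
\end{multline*}
This contains $\Phi_j$ once and adds a bounded number of symbols.
Several relations can be combined into one by means of an extra
coordinate.
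\end{proof}

Fischer and Rabin \cite{FR74} define bounded multiplication in
Presburger arithmetic by repeatedly composing a relation with itself.
Composing it many times at each stage, as F\"urer does \cite{Furer},
ordinarily requires many variables. In $T$ one variable can hold the
whole sequence of intermediate values. For the rest of this section,
relations on $\N$ are represented in $T$ through $i\mapsto2^i$.

\begin{lemma}
\label{mult:lemma}
Let $K_n=2_2^{n^2}$ and $M_n=\lcm(1,\dots,K_n-1)$. There are formulas
of length $O(n)$, in a fixed set of variables and computable in time
polynomial in $n$, that define the number $M_n$ and the graphs of
addition and multiplication on $\{0,\dots,M_n-1\}$.
\end{lemma}

\begin{proof}
For real $X$, put $\rho(X)=X-\lambda(X)$ and
$\hd(X)=\lambda(X)/(2\lambda(\rho(X)))$, with value $0$ if the
denominator vanishes. Given $m_0,\dots,m_s\in\N$, choose integers
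$e_0>\dots>e_{s+1}$ with $e_i-e_{i+1}-1=m_i$, and let
$X=\sum_i2^{e_i}$. Then $\hd(\rho^i(X))=2^{m_i}$ for $i\leq s$. Apply
$\rho$ and $\hd$ to triples coordinatewise.

Let $E_j(X,Y)$ say that $Y=\rho^{2^j}(X)$, and let $S_j(X,Y)$ say that
$Y=\rho^i(X)$ for some $0\leq i<2^j$. These satisfy
$E_{j+1}=E_j\circ E_j$ and $S_{j+1}=S_j\cup(S_j\circ E_j)$. If $P$ is a
binary relation on triples from $2^\N$, then its $2^n$-fold composition
with itself holds of $(p,q)$ exactly when
\begin{multline}
\label{compose:eq}
\exists X,Y\ \bigl(E_n(X,Y)\land\hd X=p\land\hd Y=q\\
\land\ \forall Z\,(S_n(X,Z)\to P(\hd Z,\hd\rho Z))\bigr).
\end{multline}
Indeed, any witness $X$ yields a $P$-path of length $2^n$ from $p$ to
$q$, and every such path is coded by some $X$.

Start with the relation $P$ on $\N^3$ that takes $(x,y,z)$ to
$(2x+\delta,\,y,\,2z+\delta y)$ for $\delta\in\{0,1\}$. Perform $n$
steps to obtain $E_n$ and $S_n$. Then perform $n$ more, each of which
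keeps $E_n$ and $S_n$ and replaces $P$ by (\ref{compose:eq}). By
Lemma~\ref{iteration:lemma}, the $2^{n^2}$-fold composition of the
original $P$ has a definition of length $O(n)$. It takes $(0,y,0)$ to
exactly the triples $(x,y,xy)$ with $x<K_n$. So the relation
``$x<K_n$ and $z=xy$,'' with $y$ unrestricted, has a definition of
length $O(n)$.

A fixed number of uses of this relation now suffices. It defines
remainders modulo any $d$ with $0<d<K_n$, and hence it defines $M_n$.
For $x,y<M_n$, the residue $x\odot y$ of $xy$ modulo $M_n$ is the
unique $z<M_n$ with $z\equiv(x\bmod d)(y\bmod d)\pmod d$ for all such
$d$. Finally, $xy<M_n$ holds exactly when $(x'\odot y)+y<M_n$ for all
$x'<x$, and in that case $xy=x\odot y$.
\end{proof}

Quantifier-free formulas, by contrast, cannot define large powers of
two. This is the analogue of Weispfenning's argument for Presburger
arithmetic \cite{W97}.

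\begin{lemma}
\label{periodic:lemma}
If a quantifier-free formula $\theta(x)$ of length $l$ defines the set
$\{2^M\}$, then $M<2l+2$.
\end{lemma}

\begin{proof}
Restrict $x$ to elements of $G$ that are at least $2^{2l+2}$. We show
by induction that each term of length $j\leq l$ agrees there with a
polynomial in $x$ whose coefficients lie in $2^{-j}\Z$ and have
absolute values summing to at most $2^j$. The ring operations preserve
this.

Let $P$ be a nonzero polynomial of this kind, with leading term $cx^d$.
Then $P(x)=(c+\varepsilon(x))x^d$, where
$|\varepsilon(x)|\leq2^l/x\leq2^{-l-2}$. So $P(x)$ has the sign of $c$.
The same argument, applied to $P-cx^d$, shows that the sign of
$\varepsilon(x)$ is constant. If $c<0$, then $\lambda(P(x))=0$. If
$c>0$, every element of $G$ other than $c$ is at distance at least
$2^{-l-1}$ from $c$. So $\lambda(P(x))=c'x^d$, where $c'=c/2$ if
$c\in G$ and $\varepsilon<0$, and $c'=\lambda(c)$ otherwise. As
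$c'\in2^{-j-1}\Z$ and $0<c'\leq c$, this completes the induction.

The same analysis shows that each equation or inequality in $\theta$
has constant truth value on our range. It also shows that $D_m(P(x))$
is false unless $P=cx^d$ with $c\in G$, in which case it says that $m$
divides $\log c+d\log x$. So the truth value of $\theta(2^i)$ is
periodic in $i$ for $i\geq2l+2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{qe:thm}]
We use the inequality $\lcm(1,\dots,m)\geq2^{m-1}$ \cite{Farhi}. By
Lemma~\ref{mult:lemma}, a formula of length $O(n)$ defines
$\{2^{M_n}\}$, and $M_n\geq2^{K_n-2}=2_3^{n^2}/4$. Now apply
Lemma~\ref{periodic:lemma}.

For one block, repeated squaring gives an existential definition of
$\{2^{2^n}\}$ of length $O(n)$. For two blocks, let $d$ range over
$1,\dots,2^n-1$, given by $n$ variables for its binary digits. By
repeated squaring, $q^d$ has an existential definition of length
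$O(n)$. The formula
\[
A(x)\land x>1\land\forall d\ \exists q\in G\,(x=q^d)\land
\forall x'\in G\,\bigl(1<x'<x\to
\exists d\ \exists q\in G\ (q^d<x'<(2q)^d)\bigr)
\]
then has a $\forall\exists$ prenex form of length $O(n)$. It defines
$\{2^M\}$ with $M=\lcm(1,\dots,2^n-1)\geq2^{2^n-2}$. Again
Lemma~\ref{periodic:lemma} applies.
\end{proof}

\begin{proof}[Proof of hardness in Theorem~\ref{decision:thm}(1)]
We follow the pattern of Berman's proof for Presburger arithmetic
\cite{Berman}. Fix an alternating machine that runs in time
$t=2_2^{cn^2}$, with at most $cn$ phases on each path. Its
configurations and computation paths on an input of length $n$ are
coded by numbers with $O(t^2)$ bits. These are below $M=M_{c'n}$ for a
suitable constant $c'$.

Consider the relation ``$d$ codes a path from $s$ to $s'$ on which $s'$
is the first configuration that is halting or differs in type from
$s$.'' It is decidable in linear time, and so are the properties of
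being an existential, universal, or accepting configuration. Relations
decidable in linear time are $\Delta_0$, and hence are definable,
uniformly in $M$, in the structure $(\{0,\dots,M-1\},+,\times)$; see
\cite{Wrathall} and \cite[Chapter V]{HP}. Write $s\Rightarrow s'$ if
there is such a $d<M$.

Let $\mathrm{Acc}_0(s)$ say that $s$ is an accepting halting
configuration. Let $\mathrm{Acc}_{j+1}(s)$ say that one of the
following holds:
\begin{itemize}
\item $\mathrm{Acc}_0(s)$;
\item $s$ is existential, and some $s'$ with $s\Rightarrow s'$
  satisfies $\mathrm{Acc}_j$;
\item $s$ is universal, and every $s'$ with $s\Rightarrow s'$ satisfies
  $\mathrm{Acc}_j$.
\end{itemize}
The machine accepts exactly when $\mathrm{Acc}_{cn}$ holds of the
initial configuration. Continue the iteration in the proof of
Lemma~\ref{mult:lemma} for $O(n)$ further steps, carrying the
arithmetic of $\{0,\dots,M-1\}$ along. By Lemma~\ref{iteration:lemma},
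$\mathrm{Acc}_{cn}$ has a definition of length $O(n)$. The code of the
initial configuration has $O(n)$ bits, and can be defined one bit at a
time by a formula of length $O(n)$. This gives the reduction.
\end{proof}

\begin{corollary}
$T$ and Presburger arithmetic are reducible to each other in polynomial
time. For some $c>0$, $T$ cannot be decided in nondeterministic time
$2_2^{cn^2}$.
\end{corollary}

\begin{proof}
Presburger arithmetic is complete for $\STA(*,2_2^{n^{O(1)}},n)$ under
polynomial-time reductions \cite{Berman}. By
Theorem~\ref{decision:thm}(1) and padding, so is $T$. The second claim
follows from the linear length of the reductions in that theorem and
the nondeterministic time hierarchy theorem.
\end{proof}

The formulas used for the lower bounds in part (1) of
Theorems~\ref{qe:thm} and~\ref{decision:thm} have a fixed set of
variables, so those bounds also hold when length is measured in bits.
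The lower bounds on the length of quantifier-free equivalents refer to
the language of \cite{AY}, in which terms are written out in full; the
corollary shows that no change of notation makes the decision problem
easier. For a fixed number of blocks, the bounds in
Theorem~\ref{qe:thm} determine the number of exponentials, but we have
not determined the degree of the polynomial at the top.

\end{document}
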